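\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,natbib,enumerate}
\usepackage[text={440pt,575pt},centering]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HR}{H\"usler--Reiss}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Identifiability of extremal structural causal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint tail of a structural causal model with a single source of extremes is described by a multivariate Pareto distribution that is again a structural causal model. Extremal conditional independence determines the graph of this limit only up to Markov equivalence, and the asymmetries that orient edges in max-linear and heavy-tailed linear models are absent when the limit has a positive density. We determine how much of the causal structure the tail identifies when the limiting equations have additive noise. Under regularity conditions that cover the standard mechanisms, two such models have the same tail if and only if they are connected by edge reversals of three explicit types: root, \HR{} and Dirichlet reversals. This gives a necessary and sufficient condition for identifiability, without faithfulness. For all but two parametric families of admissible noise laws, the model is unique up to moving the root within a tree. At the other end, we prove that in dimension three or more the \HR{} and scaled Dirichlet families, together with one limiting case, are the only smooth models that are additive in every causal order. Finally, we give a rank-based algorithm that recovers the causal structure and the effects of extremal interventions, with no assumption on the speed of convergence to the limit.
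\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_v:v\in V)$, $V=\{1,\dots,d\}$, follow a structural causal model (SCM) on a directed acyclic graph (DAG) with one root. \citet{EGR} study the extremes of $X$ on exponential margins. Under conditions on the structure functions at infinity, they obtain a limiting SCM on a subgraph $G$, which also describes the response to interventions beyond the range of the data. They observe that for the \HR{}, logistic and Dirichlet distributions this extremal SCM has additive noise,
\begin{align}\label{eq:scm}
Y_1:=R,\qquad Y_v:=\Phi_v(Y_{\pa(v)})+\eps_v,\quad v\neq 1,
\end{align}
and they propose \eqref{eq:scm} as a general construction. Here $R$ is standard exponential, $R$ and the $\eps_v$ are independent, and each $\Phi_v$ is homogeneous, that is, $\Phi_v(y+t\one)=\Phi_v(y)+t$. On the Pareto scale the noise is multiplicative.

To predict the effect of an intervention one has to know the directions of the edges. The extremal PC-algorithm of \citet{EGR} returns a Markov equivalence class. Their pruning algorithm needs an oriented graph as input, and in their application the causal order is taken as known. This leaves the basic question open: can the causal structure be read off from the extremes alone? The first indications are negative. For $d=2$ the edge can always be reversed, and in every dimension the three families above have the form~\eqref{eq:scm} in all $d!$ orders.

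We show that these are essentially the only obstructions. Our first main result, Theorem~\ref{thm:main}, lists all additive models that have the same tail as a given regular one. They arise by repeatedly reversing an edge that leaves the root, an edge with a conditionally Gaussian structure, or an edge with a conditionally Dirichlet structure. Hence a regular model with known root is identifiable if and only if it has no edge of the last two types. The result is nonparametric. The structure functions need not be differentiable, faithfulness is not assumed, and the competing models need only be continuous. The Gaussian and logit-beta noise laws are included. This matters, since they are the exceptional laws of the theory and also the ones used in extreme value statistics.

Our second result explains why the standard examples are misleading. By Theorem~\ref{thm:char}, for $d\ge3$ a smooth multivariate Pareto distribution is additive in every order only if it is \HR{}, scaled Dirichlet, or a limiting case of the latter. The scaled Dirichlet family contains the logistic, negative logistic and Dirichlet models. The classical parametric models are thus the ones in which additivity says nothing about causal direction. Even a combination of two logistic mechanisms with different parameters reveals a direction that conditional independence cannot (Example~\ref{ex:triangle}).

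Third, we show that an additive model can be found by removing one sink at a time, and that this search never reaches a dead end, even if the model is not identifiable. This leads to an algorithm that solves $O(d^2)$ linear programs built from ranks. Theorem~\ref{thm:est} shows that it is consistent for every intermediate sequence of thresholds under multivariate regular variation. It needs no parametric model and no graph for the bulk of the data.

Throughout, there is one source of extremes and there are no hidden variables. Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim} fixes the setting. Identifiability is treated in Section~\ref{sec:ident} and estimation in Section~\ref{sec:learn}. The proofs are in the appendix.

\subsection{Related work}\label{sec:related}

Causal directions are identifiable from extremes in max-linear and heavy-tailed linear models and their extensions; see \citet{GK}, \citet{GMPE}, and more recently \citet{BFW}, \citet{RB}, \citet{LC} and \citet{BK}. In these works an effect can become extreme through its own innovation while its cause does not. The exponent measure then charges lower-dimensional faces, and direction is inferred from this asymmetry. It is not available for exponent measures with a positive density, the setting of \citet{EH} and \citet{EGR}. We know of no earlier result that identifies directions beyond the Markov equivalence class in that setting.

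Outside extreme value theory, identification through additive noise goes back to \citet{Shimizu} and \citet{Hoyer}. \citet{ZH} derive necessary conditions for a smooth bivariate model to be reversible, and our Lemma~\ref{lem:fe} is a variant of their analysis. \citet{Peters} identify a DAG under the assumption that suitable conditional bivariate models are not reversible. Our algorithm follows the scheme of regression and independence testing of that paper and of \citet{Mooij}. Descriptions of equivalence classes by edge reversals are due to \citet{Chickering} for Markov equivalence, and to \citet{REB} for partially linear models with Gaussian noise. These results do not apply to \eqref{eq:scm} with unknown root, because the tail is an infinite homogeneous measure and changing the root changes the probability law under consideration. They also do not describe the equivalence classes in the presence of logit-beta noise.

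The Dirichlet reversal rests on the independence property of gamma variables in \citet{Lukacs}. Theorem~\ref{thm:char} is in the spirit of the characterization of the Dirichlet distribution by \citet{GH}. A different characterization of the \HR{} family, through pairwise interactions, is given by \citet{Lal}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multivariate Pareto distributions}

An \emph{exponent measure density} is a positive continuous function $\lambda$ on $\RR^d$ with
\[
\lambda(y+t\one)=e^{-t}\lambda(y),\qquad \int_{\{y_m>0\}}\lambda(y)\,dy=1,\quad m\in V.
\]
Its normalized restriction to $\{\max_v y_v>0\}$ is a multivariate Pareto distribution. We write $P_m$ for the law with density $\lambda$ on $\{y_m>0\}$. Let $X$ have continuous margins $F_v$, and put $X^*_v=-\log\{1-F_v(X_v)\}$. Multivariate regular variation of $X^*$ with limit $\lambda$ means that, as $t\to\infty$,
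\begin{align}\label{eq:mrv}
\mathbb P(X^*-t\one\in\cdot\mid X_m^*>t)\to P_m\quad\text{weakly, for every } m\in V.
\end{align}
For non-empty $A\subset V$, the margin $\lambda_A$ is obtained by integrating out $y_{V\setminus A}$. It is finite almost everywhere, and $\lambda_{\{v\}}(y_v)=e^{-y_v}$. Smooth means $C^\infty$. In examples we omit the constant factor and the shifts of the coordinates that normalize $\lambda$.

\begin{example}\label{ex:families}
The density $\lambda$ is \HR{} if $\log\lambda$ is a quadratic polynomial \citep{HR,EH}. It is \emph{scaled Dirichlet} \citep{BN} if
\begin{align}\label{eq:dir}
\lambda(y)\propto e^{a^\top y}\Big(\sum_{v\in V} c_ve^{ry_v}\Big)^{-\nu}
\end{align}
with $r\ne0$ and $c_v,\nu>0$. Homogeneity and integrability require $a=r\alpha$ and $\nu=1/r+\sum_v\alpha_v$, where $\alpha_v>\max(0,-1/r)$. The Dirichlet model has $r=1$. The logistic and negative logistic models have $\alpha=\one$, with $r<-1$ and $r>0$, respectively. Letting one $\alpha_o$ tend to infinity gives the limiting form
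\begin{align}\label{eq:star}
\lambda(y)\propto\exp\Big\{a^\top y-\sum_{v\ne o}c_ve^{r(y_v-y_o)}\Big\}.
\end{align}
\end{example}

Two families of univariate laws will appear besides the Gaussian. Let $s\ne0$ and $t_0\in\RR$. A \emph{log-gamma} law has density proportional to $\exp\{\alpha st-e^{s(t-t_0)}\}$ with $\alpha>0$; Gumbel laws are examples. A \emph{logit-beta} law of \emph{index} $\nu$ has density proportional to
\[
e^{\alpha st}\{1+e^{s(t-t_0)}\}^{-\nu},\qquad 0<\alpha<\nu.
\]
It is the law of $t_0+s^{-1}\log(\gamma/\gamma')$ for independent standard gamma variables with shapes $\alpha$ and $\nu-\alpha$. It is unchanged when $(s,\alpha)$ is replaced by $(-s,\nu-\alpha)$.

\subsection{Additive extremal structural causal models}

\begin{definition}
An \emph{additive model} $\M$ consists of a DAG $G$ on $V$ with a single root $\rho$ and, for each $v\neq\rho$, a \emph{mechanism} $(\Phi_v,f_v)$. Here $\Phi_v$ is a continuous homogeneous function of $y_{\pa(v)}$, and $f_v$ is a positive continuous probability density, the law of $\eps_v$. The model \emph{generates} $\lambda$ if
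\[
\lambda(y)=e^{-y_\rho}\prod_{v\ne\rho}f_v\{y_v-\Phi_v(y_{\pa(v)})\}.
\]
\end{definition}

For $\rho=1$ this says that \eqref{eq:scm} has law $P_1$. We take $\pa(v)$ to be the set of variables on which $\Phi_v$ actually depends. We do not distinguish mechanisms that differ by moving a constant between $\Phi_v$ and $\eps_v$. A causal order of $\M$ is an ordering of $V$ in which parents precede their children.

Let $v\in A\subset V$ and $|A|\ge2$. We say that $v$ is \emph{additive in $A$} if
\begin{align}\label{eq:add}
\lambda_A(y_A)=\lambda_{A\setminus v}(y_{A\setminus v})\,g\{y_v-\Psi(y_{A\setminus v})\},
\end{align}
where $\lambda_{A\setminus v}$ and the probability density $g$ are positive and continuous, and $\Psi$ is continuous. The mechanism $(\Psi,g)$ is then unique, and $\Psi$ is homogeneous because $\lambda$ is. An ordering $\pi_1,\dots,\pi_d$ is \emph{additive} if $\pi_j$ is additive in $\{\pi_1,\dots,\pi_j\}$ for all $j\ge2$. The additive orders are exactly the causal orders of the additive models that generate $\lambda$, and each of them determines its model.

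Some restriction such as additivity is unavoidable. With conditional quantile functions as structure functions, every $\lambda$ is an extremal SCM in every order.

\begin{definition}\label{def:reg}
An additive model is \emph{regular} if the following holds for each $v\ne\rho$.
\begin{enumerate}[(i)]
\item The density $f_v$ is smooth and not log-gamma.
\item If $f_v$ is Gaussian or logit-beta, then $\Phi_v$ is Lipschitz.
\item If $f_v$ is logit-beta, then each section of $\Phi_v$, obtained by fixing all arguments but one, is convex or concave.
\end{enumerate}
\end{definition}

For other noise laws nothing is required of $\Phi_v$ beyond continuity. A non-decreasing homogeneous function is always Lipschitz, with constant one in the maximum norm. Linear functions, maxima, minima and log-sum-exp functions satisfy (ii) and (iii). In particular, every combination of the \HR{}, logistic and Dirichlet mechanisms in \citet[Section~4]{EGR} is regular.

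\section{Identifiability of additive extremal models}\label{sec:ident}

\subsection{Three types of edge reversals}

\begin{definition}\label{def:rev}
Let $u\to w$ be an edge of an additive model such that $u$ and $w$ are consecutive in some causal order. Below, $m$ denotes a function of the variables that precede $u$ in this order.
\begin{enumerate}
\item[(R)] The edge is a \emph{root edge} if $u$ is the root. Then $Y_w:=Y_u+\eps_w$. Its reversal makes $w$ the root and sets $Y_u:=Y_w+\eps_u'$, where $\eps'_u$ has density $e^{-t}f_w(-t)$.
\item[(H)] It is a \emph{\HR{} edge} if $u$ is not the root, $\eps_u\sim N(0,\sigma_u^2)$, $\eps_w\sim N(0,\sigma_w^2)$, and for some $b\ne0$,
\[\Phi_w=m+b(y_u-\Phi_u).\]
With $\sigma^2=\sigma_w^2+b^2\sigma_u^2$, its reversal sets
\[
Y_w:=m+N(0,\sigma^2),\qquad Y_u:=\Phi_u+\frac{b\sigma_u^2}{\sigma^2}(Y_w-m)+N(0,\sigma_u^2\sigma_w^2/\sigma^2).
\]
\item[(D)] It is a \emph{Dirichlet edge} if $u$ is not the root and, for some $r,s\neq0$ and independent standard gamma variables $\gamma_0,\gamma_1,\gamma_2$ with shapes $\alpha_0,\alpha_1,\alpha_2$,
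\[
\eps_u\overset{d}{=}\frac1r\log\frac{\gamma_1}{\gamma_0},\qquad
\eps_w\overset{d}{=}\frac1s\log\frac{\gamma_2}{\gamma_0+\gamma_1},\qquad
\Phi_w=m+\frac1s\log\{1+e^{r(y_u-\Phi_u)}\}.
\]
Its reversal sets
\[
Y_w:=m+\frac1s\log\frac{\gamma_2}{\gamma_0},\qquad
Y_u:=\Phi_u+\frac1r\log\{1+e^{s(Y_w-m)}\}+\frac1r\log\frac{\gamma_1}{\gamma_0+\gamma_2}.
\]
\end{enumerate}
The new noise terms are independent, all other mechanisms are kept, and the new parent sets are read off from the new structure functions.
\end{definition}

Each reversal gives an additive model that generates the same $\lambda$. For (R), this is the identity $e^{-y_u}=e^{-y_w}e^{-(y_u-y_w)}$; the new density integrates to one because $\lambda$ is normalized. For (H) and (D), the two versions are the two factorizations of one bivariate density in $(x,y)=(y_u-\Phi_u,\,y_w-m)$. This density is Gaussian for (H), and for (D) it is proportional to
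\begin{align}\label{eq:bivdir}
e^{\alpha_1rx+\alpha_2sy}(1+e^{rx}+e^{sy})^{-(\alpha_0+\alpha_1+\alpha_2)}.
\end{align}
Reversals of type (H) and (D) may add or delete edges into $u$ and $w$.

\subsection{The equivalence class}

\begin{thm}\label{thm:main}
Let $\M$ be a regular additive model that generates $\lambda$. An additive model $\M'$ generates $\lambda$ if and only if it is obtained from $\M$ by successive reversals of root edges, \HR{} edges and Dirichlet edges. At most $d(d-1)/2$ reversals are needed. If $\M$ and $\M'$ have the same root, no root reversal is needed.
\end{thm}

The model $\M'$ is not assumed to be regular. The theorem follows from the next proposition, which is also the basis of our algorithm.

\begin{proposition}\label{prop:sink}
Let $\M$ be a regular additive model that generates $\lambda$, and let $v$ be additive in $V$. Then at most $d-1$ reversals turn $\M$ into a model in which $v$ is a sink and whose restriction to $V\setminus v$ is regular. A root reversal is used only if $v$ is the root of $\M$. If all structure functions of $\M$ are Lipschitz, so are those of the new model.
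\end{proposition}

Define the \emph{root tree} $T$ as the smallest set that contains the root and every node whose only parent lies in $T$. An edge $u\to w$ is \emph{covered} if $\pa(w)=\pa(u)\cup\{u\}$.

\begin{corollary}\label{cor:id}
Let $\M$ be a regular additive model with root $1$ that generates $\lambda$.
\begin{enumerate}[(a)]
\item $\M$ is the only additive model with root $1$ that generates $\lambda$ if and only if it has no \HR{} edge and no Dirichlet edge.
\item If at most one noise law is Gaussian and at most one is logit-beta, then exactly $|T|$ additive models generate $\lambda$. They are obtained by moving the root within $T$, and they have the same mechanisms at all nodes outside $T$.
\item If $\M$ has no covered \HR{} or Dirichlet edge, then no other additive model with root $1$ and with the skeleton and v-structures of $G$ generates $\lambda$.
\end{enumerate}
\end{corollary}

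In the identifiable case of (a), the tail determines the graph, the structure functions and the noise laws, and with them the interventional distributions of the extremal SCM. Part (c) shows when additivity orients all the edges that the extremal PC-algorithm leaves undirected. The ambiguity within $T$ cannot be removed: if $G$ is a tree, the tail carries no information about its root.

\subsection{Examples}

\begin{example}\label{ex:triangle}
Consider the complete DAG on three nodes with logistic mechanisms,
\[
Y_2:=Y_1+\eps_2,\qquad Y_3:=-\theta_3\log\big(e^{-Y_1/\theta_3}+e^{-Y_2/\theta_3}\big)+\eps_3,
\]
where $\eps_v$ has distribution function $(1+e^{-t/\theta_v})^{\theta_v-|\pa(v)|}$ and $\theta_v\in(0,1)$. Conditional independence orients no edge. For $2\to3$ to be a Dirichlet edge, the law of $\eps_2$ requires $|r|=1/\theta_2$, while $\Phi_3$ requires $|r|=1/\theta_3$. The same holds for $1\to3$ after reversing the root edge. So for $\theta_2\ne\theta_3$, node $3$ is the sink in every additive model. For $\theta_2=\theta_3$ the distribution is logistic and all six orders are additive.
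\end{example}

\begin{example}
A regular linear model has no Dirichlet edge. It is therefore identifiable, given its root, if at most one noise term is Gaussian. An edge into a node with $\Phi_w=\max_{u\in\pa(w)}y_u$ and $|\pa(w)|\ge2$ is never of type (H) or (D). Hence the diamond model with $\Phi_4=\max(y_2,y_3)$ in \citet{EGR} is identifiable given its root, for all smooth noise laws other than log-gamma. This includes Gaussian noise.
\end{example}

Conditions (i) and (iii) of Definition~\ref{def:reg} cannot be dropped.

\begin{example}\label{ex:sharp}
Write $z_v=e^{y_v-y_1}$. The density $\lambda\propto\exp\{\sum_v y_v-(d+1)\max_vy_v\}$ is additive in every order, with maxima as structure functions and non-smooth, asymmetric Laplace noise. The density
\[\lambda\propto e^{-y_1}z_2z_3(1+z_2+z_3+2z_2z_3)^{-4}\]
is additive in the orders $(1,2,3)$ and $(1,3,2)$ but violates (iii). It involves the generalized beta prime laws of \citet{SU}. In both cases the last two nodes can be exchanged although their edge is not of type (H) or (D).

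With log-gamma noise, no longer list of edge reversals would suffice. Building on the Kummer and gamma pair of \citet{HV}, let
\[
\lambda\propto e^{-y_1}z_2z_3z_4z_5(1+z_2+z_3)\exp\{-z_2-2z_3-(z_4+z_5)(1+z_2+z_3)\}.
\]
The orders $(1,4,2,3,5)$ and $(1,5,2,3,4)$ are additive, but they are not connected through additive orders by exchanges of consecutive nodes; see Appendix~\ref{app:ex}.
\end{example}

\subsection{Distributions without causal direction}

The next result needs neither Definition~\ref{def:reg} nor a reference model.

\begin{thm}\label{thm:char}
Let $d\ge3$ and let $\lambda$ be a smooth exponent measure density. Every ordering of $V$ is additive if and only if $\lambda$ is \HR{}, scaled Dirichlet~\eqref{eq:dir}, or of the limiting form~\eqref{eq:star}.
\end{thm}

For $d=2$ every exponent measure density is additive in both orders. The first density in Example~\ref{ex:sharp} shows that smoothness is needed.

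\section{Structure learning for additive extremal models}\label{sec:learn}

Let $X_1,\dots,X_n$ be independent copies of $X$, and let $R_{iv}$ be the rank of $X_{iv}$ in its column, with rank one for the largest value. For an integer $k<n$, put $\hat Y_{iv}=\log(k/R_{iv})$. Let $\hat P_m$ be the empirical law of the $k$ vectors $\hat Y_i$ with $R_{im}\le k$.

Fix constants $L\ge1$ and $K>0$. For $v\in A\subset V$ with $|A|\ge 2$, put $B=A\setminus v$ and $m=\min B$. Let $\F_B$ be the set of homogeneous functions $\Psi$ on $\RR^B$ that are $L$-Lipschitz in the maximum norm and satisfy $|\Psi(0)|\le K$. We use the weighted median regression
\begin{align}\label{eq:lp}
\hat\Psi_{v,A}\in\operatorname*{arg\,min}_{\Psi\in\F_B}\int\frac{|y_v-\Psi(y_B)|-|y_v|}{1+\|y_B\|_\infty}\,\hat P_m(dy).
\end{align}
This is a linear program. Put $\omega(x)=\frac{L+1}2\max_j x_j-\frac{L-1}2\min_j x_j$. Values $\psi_i$ at the data points and the origin, denoted $x_i\in\RR^B$, come from a homogeneous $L$-Lipschitz function if and only if $\psi_i-\psi_j\le\omega(x_i-x_j)$ for all $i,j$. One such function is $\min_j\{\psi_j+\omega(\,\cdot-x_j)\}$.

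For $Y\sim P$ and $Z=Y_v-\Psi(Y_B)$, we measure dependence by
\[
D(P,\Psi)=\int\big|\mathbb Ee^{\mathrm i(sZ+t^\top Y_B)}-\mathbb Ee^{\mathrm isZ}\,\mathbb Ee^{\mathrm it^\top Y_B}\big|^2\,N(ds,dt),
\]
where $N$ is the standard normal law. This is the Hilbert--Schmidt criterion of \citet{Gretton} with Gaussian kernels. It vanishes exactly when $Z$ and $Y_B$ are independent.

\medskip
\noindent\textbf{Algorithm 1.} Start with $A=V$. While $|A|\ge2$, do the following.
\begin{enumerate}
\item For each $v\in A$, other than the root if the root is known, compute $\hat\Psi_{v,A}$ and $D(\hat P_m,\hat\Psi_{v,A})$.
\item Choose a node $v$ with the smallest value and put $\hat\pi_{|A|}=v$ and $\hat\Phi_v=\hat\Psi_{v,A}$. Let $\hat Q_v$ be the law of $y_v-\hat\Phi_v(y_B)$ under $\hat P_m$, and remove $v$ from $A$.
\end{enumerate}
The last remaining node is $\hat\pi_1$.
\medskip

Suppose that $\lambda$ is generated by a regular model with Lipschitz structure functions. By Proposition~\ref{prop:sink}, applied recursively, all of the finitely many additive models for $\lambda$ have Lipschitz structure functions. Center their noise terms at median zero. Let $L^*$ be the largest Lipschitz constant and $K^*$ the largest value of $|\Phi_v(0)|$ among these models. To read off edges, let $\Delta_u(\Psi)=\sum_{j\ge1}2^{-j}\delta_{uj}$, where $\delta_{uj}$ is the largest change of $\Psi$ between two points of $[-j,j]^B$ that differ only in coordinate $u$.

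\begin{thm}\label{thm:est}
Let $X$ have continuous margins and satisfy \eqref{eq:mrv}, where $\lambda$ is generated by a regular additive model $\M$ with Lipschitz structure functions. Let $L\ge L^*$, $K\ge K^*$, $k\to\infty$ and $k/n\to0$.
\begin{enumerate}[(a)]
\item With probability tending to one, $\hat\pi$ is an additive order. The differences between the estimates $\hat\Phi_v$, $\hat Q_v$ and the mechanisms of the additive model with order $\hat\pi$ tend to zero in probability, locally uniformly and in the Prokhorov metric, respectively.
\item Suppose also that the root $1$ is known and that $\M$ has no \HR{} or Dirichlet edge. Then the estimates converge to the mechanisms of $\M$. For every sufficiently small $\delta>0$, the graph with edges $\{u\to v:\Delta_u(\hat\Phi_v)>\delta\}$ equals $G$ with probability tending to one. For every set $J\ni1$ and every $\xi\in\RR^J$, the law of the fitted model under $\mathrm{do}(Y_J:=\xi)$ converges weakly in probability to that of $\M$.
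\end{enumerate}
\end{thm}

If $X$ is an SCM with extremal limit $\M$ that satisfies the assumptions of \citet[Theorem~2]{EGR}, the target in the last statement is the limit law of $X^*-t\one$ under $\mathrm{do}(X_J^*:=t\one+\xi)$. The effect of an intervention during an event more extreme than any on record is then estimated consistently from observational ranks. Since \eqref{eq:mrv} may hold arbitrarily slowly, the theorem gives no rate.

\appendix

\section{Proofs}

\subsection{A functional equation}

Write $\beta(t)=e^t/(1+e^t)^2$. A positive probability density $e^F$ is Gaussian, log-gamma or logit-beta of index $\nu$ if and only if $-F''(t)$ equals, respectively,
\begin{align}\label{eq:curv}
c,\qquad ce^{st},\qquad \nu s^2\beta\{s(t-t_0)\},
\end{align}
for some $c>0$, $s\ne0$ and $t_0\in\RR$.

\begin{lemma}\label{lem:fe}
Let $e^F$ and $e^H$ be positive continuous probability densities on $\RR$, with $F$ smooth. Let $\phi,\psi,p,q$ be continuous functions with
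\begin{align}\label{eq:fe}
F\{y-\phi(x)\}+q(x)=H\{x-\psi(y)\}+p(y),\qquad x,y\in\RR.
\end{align}
If $\phi$ is not constant and $q$ is not affine, then $e^F$ and $e^H$ are both Gaussian, both log-gamma, or both logit-beta with the same index.
\end{lemma}

\begin{proof}
\emph{Step 1: smoothness.} We integrate against test functions, a standard device for functional equations \citep{Jarai}. For $\eta\in C_c^\infty(\RR)$ with $\int\eta=0$, the function $H_\eta(t)=\int\eta(x)H(x-t)\,dx$ is smooth. By \eqref{eq:fe}, so is $H_\eta\circ\psi$. For every $t$ there is such an $\eta$ with $H_\eta'(t)\ne0$. Otherwise $H''=0$ in the sense of distributions, and $e^H$ would not be integrable. By the inverse function theorem, $\psi$ is smooth. Taking $\int\eta=1$ now shows that $p$ is smooth.

If $\psi$ were constant, the densities $y\mapsto e^{F\{y-\phi(x)\}}$ would be proportional for all $x$, hence equal, and $\phi$ would be constant. So $\psi'(y_0)\ne0$ for some $y_0$. Since $y\mapsto H\{x-\psi(y)\}$ is smooth for each $x$, $H$ is smooth near every point $x-\psi(y_0)$, that is, everywhere. Exchanging the two sides of \eqref{eq:fe} shows that $\phi$ and $q$ are smooth.

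\emph{Step 2: a differential equation.} Put $u=y-\phi(x)$ and $w=x-\psi(y)$. Applying $\partial_x\partial_y$ to \eqref{eq:fe} gives
\begin{align}\label{eq:mixed}
\phi'(x)F''(u)=\psi'(y)H''(w).
\end{align}
Define $\kappa_F=(\log|F''|)''/F''$ on the non-empty open set $U=\{F''\ne0\}$, and define $\kappa_H$ likewise. Where $\phi'(x)\ne0$ and $u\in U$, take logarithms of absolute values in \eqref{eq:mixed}, apply $\partial_x\partial_y$ and divide by \eqref{eq:mixed}. This yields $\kappa_F(u)=\kappa_H(w)$. Differentiating this identity in $x$ and in $y$ and eliminating $\kappa_H'$, we get
\[
\kappa_F'(u)\{1-\phi'(x)\psi'(y)\}=0.
\]

Suppose that $\kappa_F'\ne0$ on an open interval $U_0\subset U$. Then $\phi'(x)\psi'\{u+\phi(x)\}=1$ whenever $u\in U_0$ and $\phi'(x)\ne0$. Differentiating in $u$ gives $\psi''\{u+\phi(x)\}=0$, and differentiating in $x$ then gives $\phi''(x)=0$. So the continuous function $\phi'$ is locally constant where it is non-zero. Hence $\phi'\equiv b\ne0$, and then $\psi'\equiv1/b$. Applying $\partial_x+b\partial_y$ to \eqref{eq:fe} gives $q'(x)=bp'(y)$, so $q$ is affine, which is excluded. If $\kappa_H'$ is non-zero somewhere, the symmetric argument gives the same form of $\phi$ and $\psi$ and the same contradiction.

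Thus $\kappa_F$ is constant on each component of $U$. Near a finite endpoint of a component, $(\log|F''|)''=\kappa_FF''$ would be bounded while $\log|F''|\to-\infty$, which is impossible. So $U=\RR$, and $F''<0$ because $e^F$ is integrable. The same holds for $H$, and $\kappa_F=\kappa_H=\kappa$ is one constant. Both $\log(-F'')$ and $\log(-H'')$ therefore solve Liouville's equation $h''=-\kappa e^h$ on all of $\RR$.

\emph{Step 3: solving it.} Along a solution, $(h')^2+2\kappa e^h$ is constant. If $\kappa<0$, then $h$ is strictly convex and tends to $+\infty$ in one direction. There $|h'|$ is of order $e^{h/2}$, so $h$ blows up at a finite point, a contradiction. If $\kappa>0$, the functions $e^h=(2/\kappa)s^2\beta\{s(t-t_0)\}$ are solutions and attain all initial values. By \eqref{eq:curv}, both densities are then logit-beta with index $2/\kappa$.

If $\kappa=0$, then $h$ is affine and each density is Gaussian or log-gamma. Suppose that $F''$ is constant and $H''(w)=-ce^{rw}$ with $r\neq0$. By \eqref{eq:mixed}, $\psi'e^{-r\psi}$ is a non-zero constant. Then $e^{-r\psi}$ is a positive, non-constant affine function on $\RR$, which is impossible. The other mixed case is symmetric.
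\end{proof}

\subsection{Proof of Proposition~\ref{prop:sink}}

The key fact is that additivity of a node survives the removal of a different sink.

\begin{lemma}\label{lem:descent}
Let $|A|\ge3$, let $\lambda_A$ be generated by a regular model on $A$ with a sink $w$, and let $v\ne w$ be additive in $A$. Then $v$ is additive in $A\setminus w$, say with mechanism $(\Psi,g)$, and one of the following holds.
\begin{enumerate}[(i)]
\item $\Phi_w$ does not depend on $y_v$.
\item The mechanisms $(\Psi,g)$ and $(\Phi_w,f_w)$ have the form of $(\Phi_u,f_u)$ and $(\Phi_w,f_w)$ in (H).
\item They have the form in (D), where $m$ is Lipschitz and has convex or concave sections.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=y_v$, $y=y_w$ and $c=y_{A\setminus\{v,w\}}$. Put $F=\log f_w$, $\phi=\Phi_w$ and $q=\log\lambda_{A\setminus w}$. Let $(\psi,e^H)$ be the mechanism of $v$ in $A$, and $p=\log\lambda_{A\setminus v}$. Then
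\begin{align}\label{eq:ctx}
\log\lambda_A=F\{y-\phi(x,c)\}+q(x,c)=H\{x-\psi(y,c)\}+p(y,c).
\end{align}
If $\phi$ does not depend on $x$, setting $y=0$ shows that $v$ is additive in $A\setminus w$, and (i) holds.

Otherwise $\phi(\cdot,c)$ is non-constant for all $c$ in a non-empty open set. Since $|A|\ge3$, the function $e^{q(\cdot,c)}$ is integrable for almost all $c$. Fix $c_0$ with both properties. Then $q(\cdot,c_0)$ is not affine and Lemma~\ref{lem:fe} applies. As $f_w$ is not log-gamma, $e^F$ and $e^H$ are both Gaussian or both logit-beta with the same index $\nu$. In either case $\phi$ is Lipschitz by regularity, so that
\begin{align}\label{eq:bdd}
\sup_x|\phi(x,c)-\phi(x,c_0)|<\infty\quad\text{for every }c.
\end{align}

\emph{Gaussian case.} We may take both laws centered, with variances $\sigma^2$ and $\tau^2$. By \eqref{eq:ctx}, for fixed $c$ the expression $y\phi(x,c)/\sigma^2-x\psi(y,c)/\tau^2$ is a function of $x$ plus a function of $y$. Comparing $y=1$ with $y=0$ shows that $\phi(x,c)=b(c)x+\phi(0,c)$. By \eqref{eq:bdd}, $b(c)=b(c_0)=b\ne0$ for all $c$. Setting $y=0$ in \eqref{eq:ctx}, we see that $q(\cdot,c)$ is a quadratic polynomial whose coefficients are continuous in $c$. Its leading coefficient $(b^2/\sigma^2-1/\tau^2)/2$ does not depend on $c$, and it is negative by integrability at $c_0$. So $v$ is additive in $A\setminus w$ with Gaussian noise and some structure function $\Psi$. Thus (ii) holds with $m=\phi(0,\cdot)+b\Psi$.

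\emph{Logit-beta case.} Absorbing constants into $\phi$ and $\psi$, we have
\[e^{H(t)}\propto e^{\alpha_1rt}(1+e^{rt})^{-\nu},\qquad e^{F(t)}\propto e^{\alpha_2st}(1+e^{st})^{-\nu}.\]
Put $z=e^{rx}$ and $z'=e^{sy}$, and define $P>0$ by $\lambda_A=z^{\alpha_1}(z')^{\alpha_2}P^{-\nu}$. By \eqref{eq:ctx}, $P$ is an affine function of $z'$ with positive coefficients when $(x,c)$ is fixed. It is also an affine function of $z$ with positive coefficients when $(y,c)$ is fixed. Therefore
\begin{align}\label{eq:biaff}
P=P_{00}+P_{10}z+P_{01}z'+P_{11}zz',\qquad e^{s\phi}=\frac{P_{00}+P_{10}z}{P_{01}+P_{11}z},
\end{align}
where the $P_{ij}$ are non-negative continuous functions of $c$.

The section $\phi(\cdot,c_0)$ is non-constant and convex or concave, so it is unbounded. Hence one of the $P_{ij}(c_0)$ vanishes. Replacing $(r,\alpha_1)$ by $(-r,\nu-\alpha_1)$ flips the first subscript of $P_{ij}$, and the corresponding change of $(s,\alpha_2)$ flips the second. So we may assume $P_{11}(c_0)=0$. Then $P_{10}(c_0)$ and $P_{01}(c_0)$ are positive, since the slopes of $P$ in $z$ and $z'$ are. Also $P_{00}(c_0)>0$, because otherwise $\int\lambda_A\,dy$ would be a constant times a power of $z$, and $q(\cdot,c_0)$ would be affine.

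Thus $e^{s\phi(x,c_0)}/(1+z)$ is bounded away from zero and infinity. By \eqref{eq:bdd}, the same is true for every $c$. Letting $z\to\infty$ and $z\to0$ in \eqref{eq:biaff}, we find that $P_{11}=0$ and $P_{00},P_{10},P_{01}>0$ for every $c$. Define
\[
\Psi=r^{-1}\log(P_{00}/P_{10}),\qquad m=s^{-1}\log(P_{00}/P_{01}).
\]
Then $\lambda_A$ is a function of $c$ times \eqref{eq:bivdir} evaluated at $(x-\Psi,y-m)$, with $\alpha_0=\nu-\alpha_1-\alpha_2$. Integrating over $y$ gives $e^{\alpha_1r(x-\Psi)}\{1+e^{r(x-\Psi)}\}^{-(\alpha_0+\alpha_1)}$, up to a function of $c$. Integrability at $c_0$ forces $\alpha_0>0$. So $v$ is additive in $A\setminus w$, and the two mechanisms have the form (D).

Finally, $m(c)$ is the limit of $\phi(x,c)$ as $rx\to-\infty$. Pointwise limits preserve a Lipschitz bound. Passing to a subsequence, we see that they also preserve the property that a section is convex or concave. This proves (iii).
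\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sink}]
Label the nodes so that $1,\dots,d$ is a causal order of $\M$, and put $A_j=\{1,\dots,j\}$. The restriction of $\M$ to $A_j$ is regular, generates $\lambda_{A_j}$ and has the sink $j$. Apply Lemma~\ref{lem:descent} with $A=A_j$ and $w=j$ for $j=d,d-1,\dots,\max(v+1,3)$. It follows that $v$ is additive in $A_j$ for all $j\ge\max(v,2)$. Let $(\Psi_j,g_j)$ be its mechanism there.

We now move $v$ to the end of the order, one position at a time. If $v=1$, the first step is the reversal of the root edge $1\to2$. In every other step, $v$ immediately precedes some node $j\ge3$. It has the mechanism $(\Psi_{j-1},g_{j-1})$, and $j$ still has its original mechanism. In case (i) of Lemma~\ref{lem:descent} there is no edge $v\to j$, and exchanging the two nodes leaves the model unchanged. In cases (ii) and (iii), $v\to j$ is a \HR{} or Dirichlet edge, and we reverse it. After the exchange $v$ has the mechanism $(\Psi_j,g_j)$, by uniqueness in \eqref{eq:add}. At the end $v$ is a sink.

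It remains to check the new mechanisms of the nodes $j\ne v$. After a Dirichlet reversal, $j$ has logit-beta noise and structure function $m$, which is regular by (iii). After a \HR{} reversal, $j$ has Gaussian noise and structure function $m=\Phi_j-b(y_v-\Psi_{j-1})$, and $g_{j-1}$ is Gaussian. So it suffices to show that $\Psi_j$ is Lipschitz whenever $g_j$ is Gaussian.

For $j=\max(v,2)$ this holds by regularity if $v\geq 2$, and because $\Psi_2=y_2$ if $v=1$. It is preserved in case (i), where nothing changes. It is preserved in case (ii), where $\Psi_j$ is a linear combination of $\Psi_{j-1}$, $y_j$ and $m$. In case (iii), $g_j$ is not Gaussian. This proves regularity on $V\setminus v$. The last claim of the proposition follows from the formulas in Definition~\ref{def:rev}, since $m$ is Lipschitz in both cases.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Reversals preserve $\lambda$, which gives one direction. For the other we use induction on $d$; the case $d=1$ is empty. Let $\M'$ generate $\lambda$, and let $v$ be a sink of $\M'$. Then $v$ is additive in $V$. By Proposition~\ref{prop:sink}, at most $d-1$ reversals lead from $\M$ to a model $\M_1$ in which $v$ is a sink. By uniqueness in \eqref{eq:add}, $v$ has the same mechanism in $\M_1$ and in $\M'$.

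The restrictions of $\M_1$ and $\M'$ to $V\setminus v$ both generate $\lambda_{V\setminus v}$, and the first is regular. By induction, at most $(d-1)(d-2)/2$ reversals connect them. These are also reversals of the full model, because $v$ can be kept last in the order. If $\M$ and $\M'$ have the same root, then $v$ is not this root and $\M_1$ has the same root again. So no root reversal occurs at any stage. \qed

\subsection{Proof of Corollary~\ref{cor:id}}

(a) Reversing a \HR{} or Dirichlet edge gives a different model with the same root. If there is no such edge, the last statement of Theorem~\ref{thm:main} gives uniqueness.

(b) The map $f(t)\mapsto e^{-t}f(-t)$ reflects $(\log f)''$. By \eqref{eq:curv}, root reversals therefore preserve the number of Gaussian and of logit-beta noise laws. So no edge of type (H) or (D) ever appears. A root reversal moves the root to a neighbor in the tree $T$ and changes neither $T$ nor the mechanisms outside it. Every node of $T$ can be reached in this way. Reversing an edge twice restores it, so the root determines the model.

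(c) Suppose that $\M'\ne\M$ is such a model, with DAG $G'$. A common sink has the same mechanism in both models and can be removed. We may therefore assume that some sink $v$ of $G'$ has children in $G$. It is not the root. Let $w$ be its first child in a causal order of $\M$. By the proof of Proposition~\ref{prop:sink}, $v\to w$ is a \HR{} or Dirichlet edge of $\M$.

This edge is covered, by the argument of \citet{Chickering}. Each $u\in\pa(v)$ is adjacent to $w$, since otherwise $u\to v\leftarrow w$ is a v-structure of $G'$ but not of $G$. So $u\in\pa(w)$. Each $u\in\pa(w)\setminus v$ is adjacent to $v$, since otherwise $u\to w\leftarrow v$ is a v-structure of $G$ but not of $G'$. As $u$ precedes $w$, it is not a child of $v$, so $u\in\pa(v)$. This contradicts the assumption. \qed

\subsection{Proof of Example~\ref{ex:sharp}}\label{app:ex}

The claims on the first two densities follow by direct integration. For the third, node $5$ is additive in $V$, with log-gamma noise and $\Phi_5=y_1-\log(1+z_2+z_3)$. Integrating it out leaves
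\[e^{-y_1}z_2z_3z_4\exp\{-z_4-z_2(1+z_4)-z_3(2+z_4)\},\]
so the order $(1,4,2,3,5)$ is additive. By symmetry, so is $(1,5,2,3,4)$. Moreover,
\[\lambda_{\{1,2,3\}}\propto e^{-y_1}z_2z_3e^{-z_2-2z_3}(1+z_2+z_3)^{-1}.\]

View $\lambda$ and $\lambda_{\{1,2,3\}}$ as functions of one of $\zeta=e^{-y_1},e^{y_2},e^{y_3}$. In all six cases we obtain a multiple of $\zeta^j(1+a_0\zeta)^{\pm1}\exp(-a_1\zeta-a_2\zeta^2)$. The coefficients $a_0,a_1>0$ and $a_2\geq0$ depend on the other variables and are determined by this function. Additivity would make $a_1/a_0$ constant. For nodes $1,2,3$, this ratio equals
\begin{align*}
&\frac{z_2+2z_3+z_4+z_5}{z_2+z_3},\quad (1+z_3)(1+z_4+z_5),\quad (1+z_2)(2+z_4+z_5)&&\text{in }V,\\
&\frac{z_2+2z_3}{z_2+z_3},\quad 1+z_3,\quad 2(1+z_2)&&\text{in }\{1,2,3\}.
\end{align*}
None of these is constant. So every additive order ends in $4$ or $5$, and none begins with a permutation of $\{1,2,3\}$. An exchange of consecutive nodes between two additive orders therefore never changes the last node. \qed

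\subsection{Proof of Theorem~\ref{thm:char}}

The full conditional densities of the three families are Gaussian, logit-beta and log-gamma location families, respectively. The first two families are closed under taking margins. A margin of \eqref{eq:star} has the form \eqref{eq:star} if it contains $o$, and the form \eqref{eq:dir} otherwise. So all orders are additive.

Conversely, let all orders be additive and put $\ell=\log\lambda$. We use the following observation repeatedly.
\begin{itemize}
\item[$(*)$] There is no $h\notin\RR\one$ such that $t\mapsto\ell(y+th)$ is affine for all $y$.
\end{itemize}
Indeed, by homogeneity we could take $h_1=0$, and then $\lambda_{\{1\}}$ would be infinite. In particular, $\ell$ is not of the form $\ell_1(y_{V_1})+\ell_2(y_{V_2})$ for a partition of $V$ into two non-empty sets. Homogeneity would make such an $\ell$ affine along the indicator vector of $V_1$.

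\emph{Step 1: all noise laws have the same type.} Each node $v$ is additive in $V$. Its noise density $g_v$ is proportional to a section of $\lambda$, so it is smooth. Join $v$ and $w$ if $\partial_v\partial_w\ell$ is not identically zero. By the last remark this graph is connected. For joined nodes \eqref{eq:ctx} holds with $A=V$, and $\phi$ depends on $x$. Choosing $c_0$ as in the proof of Lemma~\ref{lem:descent}, we can apply Lemma~\ref{lem:fe}. Hence the $g_v$ are all Gaussian, all log-gamma, or all logit-beta with a common index $\nu$.

\emph{Step 2: the Gaussian case.} Here each $\partial_v^2\ell$ is constant, so $\ell$ is a linear combination of the $y_v^2$ plus a multi-affine polynomial. Suppose that its degree is at least three. Its top-degree part is then multi-affine, and hence takes a positive value. By homogeneity this part is invariant under shifts by $\one$, so it is positive on an open cone of the hyperplane $\{y_1=0\}$. Then $\lambda_{\{1\}}(0)=\infty$, a contradiction. So $\ell$ is quadratic and $\lambda$ is \HR{}.

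\emph{Step 3: a polynomial.} In the other two cases, let $r_v\ne0$ and $\alpha_v$ be the parameters $s$ and $\alpha$ of $g_v$. Put $z_v=e^{r_vy_v}$ and $a_v=\alpha_vr_v$. Then
\[
\ell=a^\top y-\nu\log P\qquad\text{or}\qquad \ell=\text{const}+a^\top y-P,
\]
where $P$ is affine in each $z_v$ with positive slope, and is positive in the first case. So $P=\sum_{I\in\I}c_Iz^I$ for some $\I\subset\{0,1\}^d$ and $c_I>0$. In the log-gamma case we choose the constant so that $c_0=1$, and thus $0\in\I$.

By homogeneity, $r^\top I$ is constant on $\I$. The set $\I$ spans this hyperplane affinely. Otherwise $\sum_v r_vh_vI_v$ would be constant on $\I$ for some $h\notin\RR\one$, contrary to $(*)$. In particular, $|\I|\ge d$.

\emph{Step 4: no pair $(I_v,I_w)$ takes all four values on $\I$.} Suppose that one does. Then $r_vI_v+r_wI_w$ takes at least three values. For $d=3$ this is impossible, since this quantity is determined by the third coordinate of $I$.

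Let $d\ge4$, and write $P=P_{00}+P_{10}z_v+P_{01}z_w+P_{11}z_vz_w$. All four coefficients are non-zero polynomials in the other variables, and hence positive. Up to the exponential of an affine function, $\lambda_{V\setminus w}$ equals
\[
(P_{00}+P_{10}z_v)^{-(\nu-\alpha_w)}(P_{01}+P_{11}z_v)^{-\alpha_w}\qquad\text{or}\qquad e^{-P_{00}-P_{10}z_v}(P_{01}+P_{11}z_v)^{-\alpha_w}.
\]
This margin is smooth, has dimension at least three and is additive in all orders. By Step 1, $-\partial_v^2\log\lambda_{V\setminus w}$, as a function of $y_v$, has one of the forms \eqref{eq:curv}. Define $t_1,t_2$ by $e^{r_vt_1}=P_{00}/P_{10}$ and $e^{r_vt_2}=P_{01}/P_{11}$.

In the log-gamma case this function is $r_v^2[P_{10}z_v+\alpha_w\beta\{r_v(y_v-t_2)\}]$. It is unbounded but not an exponential, a contradiction. In the logit-beta case it is
\[
r_v^2\big[(\nu-\alpha_w)\beta\{r_v(y_v-t_1)\}+\alpha_w\beta\{r_v(y_v-t_2)\}\big],
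\]
which can only have the form $\nu's^2\beta\{s(y_v-t_0)\}$. Comparing decay rates gives $|s|=|r_v|$, comparing integrals gives $\nu'=\nu$, and comparing maxima gives $t_1=t_2$. Hence $P_{00}P_{11}=P_{10}P_{01}$, that is,
\[P_{00}P=(P_{00}+P_{10}z_v)(P_{00}+P_{01}z_w).\]
The irreducible factor of $P_{00}+P_{10}z_v$ that involves $z_v$ does not divide $P_{00}$, so it divides $P$. It does not involve $z_w$. Since $P$ is multi-affine, this factor and its cofactor involve disjoint, non-empty sets of variables. Then $\ell$ splits into a sum over a partition of $V$, which we have excluded.

\emph{Step 5: the shape of $\I$.} In the logit-beta case, replacing $(r_v,\alpha_v)$ by $(-r_v,\nu-\alpha_v)$ flips coordinate $v$ of $\I$. So we may assume $0\in\I$ in both cases. Put $\I_v=\{I\in\I:I_v=1\}$. These sets are non-empty and distinct, because $d\geq3$ and the only hyperplane containing $\I$ has a normal vector without zero entries. By Step 4, any two of them are nested or disjoint.

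We use the usual tree representation of such a family. Let $p_v\in\{0,1\}^d$ be the indicator vector of $\{w:\I_w\supseteq\I_v\}$, and let $e_v$ be the $v$th unit vector. Each non-zero $I\in\I$ equals $p_v$, where $\I_v$ is the smallest of the sets that contain $I$. The $d+1$ points $0,p_1,\dots,p_d$ are distinct, and $p_v-e_v$ is again one of them.

Since $r_v\ne0$, each of the $d$ edges $\{p_v-e_v,p_v\}$ has an endpoint outside $\I$. Since $|\I|\ge d$, at most one of the $d+1$ points lies outside $\I$. This point is therefore on all $d$ edges, and $\I$ consists of its $d$ neighbors in the cube.

In the logit-beta case we flip coordinates to move this point to the origin. Then $P=\sum_vc_vz_v$ and all $r_v$ are equal, which is \eqref{eq:dir}. In the log-gamma case $0\in\I$, so the point is some $e_o$. Then $P=1+\sum_{v\ne o}c_vz_oz_v$ with $r_v=-r_o$, which is \eqref{eq:star}. \qed

\subsection{Proof of Theorem~\ref{thm:est}}

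\emph{Step 1: $\hat P_m\to P_m$ weakly in probability.} This is the well-known consistency of the empirical tail dependence function \citep[Chapter~7]{dHF}; we recall the argument. Put $U_{iv}=1-F_v(X_{iv})$ and, for $x\in(0,\infty)^d$,
\[N_n(x)=k^{-1}\#\{i:U_{iv}\le kx_v/n\text{ for all }v\}.\]
By \eqref{eq:mrv} and homogeneity, $\mathbb EN_n(x)\to\int_{\{y>-\log x\}}\lambda$. The variance of $N_n(x)$ is at most $\mathbb EN_n(x)/k\to0$. As $N_n$ is monotone and the limit is continuous, the convergence in probability is locally uniform. The $\lfloor kx_v\rfloor$th smallest $U_{iv}$, multiplied by $n/k$, tends to $x_v$ in probability. Hence $k^{-1}\#\{i:R_{iv}\le kx_v\text{ for all }v\}$ has the same limit. This gives convergence of all upper orthant probabilities of $\hat P_m$. Arguing along subsequences, we may assume that $\hat P_m\to P_m$ almost surely for all $m$.

\emph{Step 2: one regression.} Let $\lambda_A$ be generated by a regular model, and let $v\in A$. The set $\F_B$ is compact for locally uniform convergence. The integrand in \eqref{eq:lp} is bounded by $\max(K,L)$ and jointly continuous in $(\Psi,y)$. So both the criterion in \eqref{eq:lp} and $D(P,\Psi)$ are jointly continuous in $(P,\Psi)$. Their empirical versions therefore converge uniformly on $\F_B$.

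Suppose that $v$ is additive in $A$, with mechanism $(\Psi,g)$ and $g$ of median zero, and that $\Psi\in\F_B$. Since $m\in B$, the conditional density of $y_v$ given $y_B$ under $P_m$ is $g\{\cdot-\Psi(y_B)\}$. Its median is unique. Any minimizer of the limiting criterion thus equals $\Psi$ almost everywhere on $\{y_m>0\}$, and hence everywhere, by continuity and homogeneity. It follows that $\hat\Psi_{v,A}\to\Psi$ and $D(\hat P_m,\hat\Psi_{v,A})\to0$, and that the residual law converges weakly to $g$.

Suppose instead that $v$ is not additive in $A$. If $D(P_m,\Psi)=0$ for some $\Psi\in\F_B$, then \eqref{eq:add} holds almost everywhere on $\{y_m>0\}$ for some density $g$. By homogeneity it holds almost everywhere on $\RR^A$. As $\lambda_A$ is positive and continuous, $g$ has a positive continuous version. Then so has $\lambda_B=\lambda_A/g(y_v-\Psi)$, and $v$ is additive in $A$, a contradiction. By compactness $\inf_{\F_B}D(P_m,\cdot)>0$, and so $\liminf D(\hat P_m,\hat\Psi_{v,A})>0$.

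\emph{Step 3: the recursion.} We show by induction that, for all large $n$, every removed node is additive in the current set $A$, and $\lambda_A$ is generated by a regular model. If the root is known, this model has the same root as $\M$.

Assume this up to the current step. A sink of the regular model on $A$ is an admissible candidate that is additive in $A$. By Proposition~\ref{prop:sink}, the removal of any additive node $v$ can be completed to an additive order of $V$. So its structure function lies in $\F_B$, by the choice of $L$ and $K$. By Step 2, the algorithm eventually chooses an additive node. By Proposition~\ref{prop:sink} again, $\lambda_{A\setminus v}$ is generated by a regular model, with the same root unless $v$ was the root. There are only finitely many pairs $(v,A)$, so (a) follows.

Under the assumptions of (b), Corollary~\ref{cor:id}(a) shows that the model with order $\hat\pi$ is $\M$. The functional $\Delta_u$ is continuous on $\F_B$, and $\Delta_u(\Phi_v)>0$ exactly when $u\in\pa(v)$. So any $\delta$ below the smallest of these positive values recovers $G$. Finally, the structure functions converge locally uniformly and the noise laws converge weakly. The continuous mapping theorem, applied along the causal order, gives convergence of the interventional laws. \qed

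\end{document}
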